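# An elementary proof of the dislocation theorem for Dirac–Krein systems on star graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamyan, Langer, Tretter and Winklmeier bounded the difference between the numbers of eigenvalues in $[0,R)$ and $[-R,0)$ of a Dirac–Krein operator with summable potential on a star graph. We give a short, self-contained proof from an exact counting formula. It uses one angle per edge, one integration by parts and elementary linear algebra. The counting formula also shows that the refined form of the published bound needs a correction when many outer boundary angles vanish. We determine exactly the boundary conditions for which it holds as printed.

## 1. Introduction

### Setting

Consider a star graph with edges $[0,l_j]$, $j=1,\dots,n$, joined at $0$. On the $j$-th edge let

$$
H_j=-\begin{pmatrix}0&-1\\1&0\end{pmatrix}\frac{d}{dx}+\begin{pmatrix}p_j&q_j\\q_j&-p_j\end{pmatrix},
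\qquad p_j,q_j\in L^1((0,l_j),\mathbb R).
$$

Fix $\alpha_j\in[0,\pi)$ and $\tau\in\mathbb R\cup\{\infty\}$. The operator $\mathcal T_\tau$ acts as $\bigoplus_j H_j$ on absolutely continuous functions $y_j=(f_j,g_j)^{\mathrm t}$ with $H_jy_j\in L^2$ that satisfy

$$
\cos\alpha_j\,f_j(l_j)+\sin\alpha_j\,g_j(l_j)=0,
\qquad
f_1(0)=\dots=f_n(0)=\tau\sum_j g_j(0).
$$

For $\tau=\infty$ the last equality means $\sum_j g_j(0)=0$, and we put $1/\infty=0$.

Let $d_R$ be the number of eigenvalues of $\mathcal T_\tau$ in $[0,R)$ minus the number in $[-R,0)$. Eigenvalues are counted with multiplicity, as in the proof in [1]. Put

$$
n_\ge=\#\{j:\alpha_j\ge\pi/2\},\qquad
n_\le=\#\{j:\alpha_j\le\pi/2\},\qquad
n_0=\#\{j:\alpha_j=0\}.
$$

### What was known

Our subject is the dislocation theorem of Adamyan, Langer, Tretter and Winklmeier [1, Theorem 6.3]. It asserts that there is an integer $\kappa$ such that

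$$
-(n_\ge+2)\le d_R-\kappa\le n_\le+2\qquad\text{for all sufficiently large }R. \tag{1}
$$

In particular $|d_R-\kappa|\le n+2$, which is the form announced in their abstract. Their proof uses a specific constant $\kappa=\kappa_0$, called the *dislocation index*.

That proof, the only one I know of, has three ingredients:

1. Eigenvalue asymptotics on an interval, imported from Lunyov and Malamud [2].
2. An interlacing theorem [1, Theorem 5.3], derived from Weyl–Titchmarsh functions, Krein's resolvent formula and a computation of residues of the resolvent.
3. A count of eigenvalues in small windows around the unperturbed eigenvalues [1, Lemmas 6.5 and 6.6].

### What is new

**Theorem 1.** *There are $\kappa_0\in2\mathbb Z$ and $R_0>0$, both independent of $\tau$, such that*

$$
-(n_\ge+2)\le d_R-\kappa_0\le n_\le+n_0+2\qquad(R\ge R_0). \tag{2}
$$

*More precisely, for each $\tau$ there is $\kappa_\tau^*\in\{\kappa_0-1,\kappa_0+1\}$ such that*

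$$
-(n_\ge+1)\le d_R-\kappa_\tau^*\le n_\le+n_0+1\qquad(R\ge R_0). \tag{3}
$$

*The number $\kappa_0$, given by (9) below, is the dislocation index of* [1].

If no $\alpha_j$ is zero, (2) is exactly (1), with the same constant, and (3) improves it. Since $n_\ge+n_0\le n$, we also obtain the bound in the abstract of [1], and an improvement of it, for **all** boundary conditions:

$$
|d_R-(\kappa_0+n_0)|\le n+2,\qquad |d_R-(\kappa_\tau^*+n_0)|\le n+1.
$$

The term $n_0$ cannot be omitted from (2), because (1) is false in general. The next theorem proves (1) for every set of boundary conditions for which it is true.

**Theorem 2.** *Fix $\tau$ and $\alpha_1,\dots,\alpha_n$. The following are equivalent.*

* *For every choice of lengths and potentials, (1) holds for some integer $\kappa$.*
* *Either $\tau=0$ and $n_0\le4$, or $\tau\ne0$ and $n_0\le6$.*

Section 2 contains the whole proof of Theorem 1 and replaces all three ingredients above. It uses no resolvents, complex analysis, perturbation theory or quoted spectral asymptotics. The only outside facts are existence and uniqueness for linear ODEs with summable coefficients, dominated convergence and the Riemann–Lebesgue lemma. Section 3 proves Theorem 2 and is needed only to settle the case of vanishing angles.

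The tools are classical. For Prüfer angles of Dirac systems, see [4, 5]. The content of Lemma 3 is known: Savchuk and Shkalikov [3] obtain the asymptotics of the angle even for complex potentials, by a lengthy contraction argument. For real potentials one integration by parts suffices. The cotangent equation for a star graph is standard [6], and counting eigenvalues as a Dirichlet count plus a sign goes back to Wittrick and Williams [7]. The contributions here are the resulting short proof, the identity (10) with the improvement (3), and Theorem 2.

## 2. Proof of Theorem 1

### Step 1. One edge

Fix an edge and drop the index $j$. For real $\lambda$, the equation $Hy=\lambda y$ reads

$$
f'=qf-(\lambda+p)g,\qquad g'=(\lambda-p)f-qg. \tag{4}
$$

The solutions satisfying the outer boundary condition are the multiples of the real solution with $(f,g)(l)=(-\sin\alpha,\cos\alpha)$. This solution never vanishes, so we can write it as $(f,g)=r(\sin\theta,\cos\theta)$, with $r>0$ and $\theta=\theta(x,\lambda)$ absolutely continuous in $x$. With $w=p+iq$, we have

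$$
\theta'=\frac{f'g-fg'}{r^2}=-\lambda-\operatorname{Re}\big(we^{2i\theta}\big),\qquad \theta(l,\lambda)=-\alpha. \tag{5}
$$

Define $t(\lambda)=\theta(0,\lambda)/\pi$.

**Lemma 3.** *The function $t$ is continuous and strictly increasing, and*

$$
\pi t(\lambda)=l\lambda-\alpha+o(1)\qquad(\lambda\to\pm\infty).
$$

*Proof.* Let $\lambda>\mu$. By (5), the difference $z=\theta(\cdot,\lambda)-\theta(\cdot,\mu)$ satisfies $z(l)=0$ and $z'=-(\lambda-\mu)+hz$, for a real function $h$ with $|h|\le2|w|$. Hence

$$
z(0)=(\lambda-\mu)\int_0^l\exp\Big(-\int_0^xh\Big)\,dx .
$$

The integral is positive and at most $l\,e^{2\|w\|_1}$. This proves strict monotonicity and continuity.

Integrating (5) gives

$$
\pi t(\lambda)=l\lambda-\alpha+\operatorname{Re}\int_0^lwe^{2i\theta}\,dx .
$$

Put $\psi=\theta+\lambda x$ and $W_\lambda(x)=\int_0^xw(s)e^{-2i\lambda s}\,ds$. Since $\psi$ is real and $|\psi'|\le|w|$, integration by parts yields

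$$
\Big|\int_0^lwe^{2i\theta}\,dx\Big|
=\Big|\int_0^lW_\lambda'\,e^{2i\psi}\,dx\Big|
\le|W_\lambda(l)|+2\int_0^l|W_\lambda|\,|w|\,dx .
$$

We have $|W_\lambda|\le\|w\|_1$, and $W_\lambda\to0$ pointwise as $\lambda\to\pm\infty$ by the Riemann–Lebesgue lemma. The right side therefore tends to $0$ by dominated convergence. ∎

### Step 2. An exact counting formula

Let $t_j$ be the function $t$ of the $j$-th edge, and let $\nu(\lambda)=\#\{j:t_j(\lambda)\in\mathbb Z\}$. Call $\lambda$ a *pole* if $\nu(\lambda)\ge1$. By Lemma 3, the set of poles is locally finite and unbounded in both directions. Put

$$
F(\lambda)=\sum_j\cot\pi t_j(\lambda),
$$

with $F=-\infty$ at the poles. Between consecutive poles, $F$ decreases continuously and strictly from $+\infty$ to $-\infty$. Define

$$
\varepsilon(\lambda)=\begin{cases}1&\text{if }\tau\ne0\text{ and }F(\lambda)<1/\tau,\\0&\text{otherwise,}\end{cases}
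\qquad
N(\lambda)=\sum_j\lceil t_j(\lambda)\rceil+\varepsilon(\lambda).
$$

**Lemma 4.** *For $\lambda_1<\lambda_2$, the operator $\mathcal T_\tau$ has exactly $N(\lambda_2)-N(\lambda_1)$ eigenvalues in $[\lambda_1,\lambda_2)$.*

*Proof.* The function $N$ is a left-continuous step function. It therefore suffices to show that its jump at each $\lambda$ equals $\dim\ker(\mathcal T_\tau-\lambda)$. The jump of $\sum_j\lceil t_j\rceil$ is $\nu(\lambda)$.

The solutions of $H_jy_j=\lambda y_j$ that satisfy the outer conditions are parametrized by $(c_1,\dots,c_n)\in\mathbb C^n$ through

$$
(f_j(0),g_j(0))=c_j(\sin\pi t_j,\cos\pi t_j),\qquad t_j=t_j(\lambda).
$$

If $\tau=0$, the central condition is $c_j\sin\pi t_j=0$ for all $j$. The dimension is then $\nu(\lambda)$, as required.

If $\tau\ne0$, the central condition says that, for some $c\in\mathbb C$,

$$
c_j\sin\pi t_j=c\quad(1\le j\le n),\qquad\sum_jc_j\cos\pi t_j=c/\tau. \tag{6}
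$$

*Suppose $\lambda$ is not a pole.* Then $c_j=c/\sin\pi t_j$, so the dimension is $1$ if $F(\lambda)=1/\tau$ and $0$ otherwise. This is the jump of $\varepsilon$, and hence of $N$.

*Suppose $\lambda$ is a pole.* Then $c=0$, and $c_j=0$ unless $t_j\in\mathbb Z$. The last equation in (6) is one nontrivial relation among the remaining $\nu(\lambda)$ coefficients, so the dimension is $\nu(\lambda)-1$. This is again the jump of $N$, because $\varepsilon$ drops from $1$ to $0$ at a pole. ∎

### Step 3. Add the values at $R$ and $-R$

Put

$$
\beta_j=\frac{2\alpha_j}{\pi}\in[0,2),\qquad s_j(R)=\lceil t_j(R)\rceil+\lceil t_j(-R)\rceil .
$$

By Lemma 3, $t_j(R)+t_j(-R)\to-\beta_j$. So the distance from $s_j(R)$ to the closed interval $[-\beta_j,2-\beta_j]$ tends to $0$. Being an integer, $s_j(R)$ eventually lies in this interval. Thus there is $R_0$, independent of $\tau$, such that for all $R\ge R_0$ and all $j$,

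$$
a_j:=\lceil-\beta_j\rceil\ \le\ s_j(R)\ \le\ \lfloor2-\beta_j\rfloor=:b_j. \tag{7}
$$

Here $a_j=-1$ if $\alpha_j\ge\pi/2$, and $a_j=0$ otherwise. Also $b_j=2,1,0$ according as $\alpha_j=0$, $0<\alpha_j\le\pi/2$ or $\alpha_j>\pi/2$. Therefore

$$
\sum_ja_j=-n_\ge,\qquad\sum_jb_j=n_\le+n_0. \tag{8}
$$

Set

$$
\kappa_0=-2\sum_j\lceil t_j(0)\rceil . \tag{9}
$$

Lemma 4 gives $d_R=N(R)+N(-R)-2N(0)$, that is,

$$
d_R=\kappa_0+\sum_js_j(R)+\varepsilon(R)+\varepsilon(-R)-2\varepsilon(0). \tag{10}
$$

Since $\varepsilon$ takes only the values $0$ and $1$, relations (7), (8) and (10) give (3) with $\kappa_\tau^*=\kappa_0+1-2\varepsilon(0)$. Inequality (2) follows.

Finally, we check that (9) is the index of [1]. That index is defined as a sum over the edges. The $j$-th term is the number of eigenvalues of the single edge, with $f_j(0)=0$, in $[0,\mu_{k-1}+\delta)$ minus the number in $[\mu_{-k}-\delta,0)$. Here $\mu_k=(\alpha_j+k\pi)/l_j$, $0<\delta<\pi/(2l_j)$, and $k$ is large. By Lemma 4 with $n=1$ and $\tau=0$, and by Lemma 3, this term equals

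$$
\lceil t_j(\mu_{k-1}+\delta)\rceil+\lceil t_j(\mu_{-k}-\delta)\rceil-2\lceil t_j(0)\rceil
=k-k-2\lceil t_j(0)\rceil .
$$

This completes the proof of Theorem 1. ∎

## 3. Vanishing boundary angles: proof of Theorem 2

By (10), $d_R$ differs by an integer constant from

$$
D(R)=\sum_js_j(R)+\varepsilon(R)+\varepsilon(-R).
$$

So (1) holds for some integer $\kappa$ if and only if $D(R)$ eventually stays in a fixed interval of length $n_\ge+n_\le+4$.

### Sufficiency

Let $R\ge R_0$. If $\tau=0$, then $-n_\ge\le D(R)\le n_\le+n_0$, which suffices for $n_0\le4$. If $\tau\ne0$, then $-n_\ge\le D(R)\le n_\le+n_0+2$, which suffices for $n_0\le2$. The remaining cases, $\tau\ne0$ and $3\le n_0\le6$, follow from the next lemma.

**Lemma 5.** *If $\tau\ne0$ and $n_0\ge2$, then $2-n_\ge\le D(R)\le n_\le+n_0$ for all large $R$.*

*Proof.* Put $u_j^\pm=\lceil t_j(\pm R)\rceil-t_j(\pm R)\in[0,1)$. Then

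$$
F(\pm R)=-\sum_j\cot\pi u_j^\pm,\qquad\text{where }\cot0=+\infty .
$$

Suppose one of the bounds fails along a sequence $R\to\infty$. Pass to a subsequence on which all $s_j$ and $\varepsilon^\pm=\varepsilon(\pm R)$ are constant and $u_j^\pm\to v_j^\pm\in[0,1]$. Then

$$
v_j^++v_j^-=s_j+\beta_j .
$$

Note also that $a_j+\beta_j<1<b_j+\beta_j$.

*Upper bound.* Failure means that $\Delta:=\sum_j(b_j-s_j)<\varepsilon^++\varepsilon^-$, so $\Delta\le1$. Since $n_0\ge2$, some edge with $\alpha_j=0$ has $s_j=2$, and hence $v_j^+=v_j^-=1$. Its terms in $F(R)$ and $F(-R)$ tend to $+\infty$. For each sign with $\varepsilon^\pm=1$ we have $F(\pm R)<1/\tau$, so some $v_i^\pm$ must equal $0$.

An edge with $s_i=b_i$ has $v_i^++v_i^->1$, so neither limit is $0$. An edge with $s_i=b_i-1$ has $v_i^++v_i^->0$, so at most one limit is $0$. Hence $\varepsilon^++\varepsilon^-\le\Delta$, a contradiction.

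*Lower bound.* Failure means that $\Delta:=\sum_j(s_j-a_j)<2-\varepsilon^+-\varepsilon^-$, so again $\Delta\le1$. Some edge with $\alpha_j=0$ has $s_j=0$, and hence $v_j^+=v_j^-=0$. Its terms in $F(\pm R)$ tend to $-\infty$. For each sign with $\varepsilon^\pm=0$ we have $F(\pm R)\ge1/\tau$, so some $v_i^\pm$ must equal $1$.

An edge with $s_i=a_i$ has $v_i^++v_i^-<1$, so neither limit is $1$. An edge with $s_i=a_i+1$ has $v_i^++v_i^-<2$, so at most one limit is $1$. Hence $2-\varepsilon^+-\varepsilon^-\le\Delta$, a contradiction. ∎

### Necessity

Let $n_0\ge1$. Since $\pi$ is irrational, there are two sequences of integers $k\to+\infty$ such that

* **(I)** $k\equiv1\pmod4$, and $k\to\pi/2$ modulo $\pi$;
* **(II)** $k\equiv3\pmod4$, and $k\to0$ modulo $\pi$.

We choose lengths and potentials so that, eventually and for every $j$, $s_j(k)=b_j$ along (I) and $s_j(k)=a_j$ along (II). We take $q_j=0$ on every edge.

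**Edges with $\alpha=0$.** Take $l=\pi$, with $p=1$ on $[3\pi/4,\pi]$ and $p=0$ elsewhere. By Lemma 3, $t(\lambda)=\lambda+\eta(\lambda)$ with $\eta(\lambda)\to0$. For $|\lambda|>1$ put

$$
\omega=\lambda\sqrt{1-\lambda^{-2}}=\lambda-\frac1{2\lambda}+O(|\lambda|^{-3}).
$$

Solving (4) backwards from $(f,g)(\pi)=(0,1)$ gives

$$
\begin{aligned}
f(0)&=\frac{\lambda+1}{\omega}\sin\frac{\pi\omega}4\cos\frac{3\pi\lambda}4+\cos\frac{\pi\omega}4\sin\frac{3\pi\lambda}4\\
&=\sin\Big(\pi\lambda-\frac\pi{8\lambda}\Big)+\frac1\lambda\sin\frac{\pi\lambda}4\cos\frac{3\pi\lambda}4+O(\lambda^{-2}).
\end{aligned}
$$

For integers $\lambda$ of either sign, it follows that

$$
r(0)\sin\pi\eta(\lambda)=(-1)^\lambda f(0)=\frac1{2\lambda}\Big(\sin\frac{\pi\lambda}2-\frac\pi4\Big)+O(\lambda^{-2}).
$$

Since $r(0)>0$ and $\pi/4<1$, both $\eta(k)$ and $\eta(-k)$ are eventually positive along (I) and negative along (II). Therefore:

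* along (I), $s(k)=2$ and $\cot\pi t(\pm k)\to+\infty$;
* along (II), $s(k)=0$ and $\cot\pi t(\pm k)\to-\infty$.

**Edges with $\alpha=\pi/2$.** Take $l=\pi/2$, with $p=-1$ on $[\pi/4,\pi/2]$ and $p=0$ elsewhere. If $\theta$ is the angle of the previous edge, then $\theta(x+\pi/2,\lambda)-\pi/2$ is the angle of this one, by (5). Hence $t(\lambda)=(\lambda-1)/2+\eta(\lambda)$. So $s(k)=1$ along (I) and $s(k)=-1$ along (II). The cotangents at $\pm k$ are the same as in the previous case.

**All other edges.** Take $p=0$, so that $\pi t(\lambda)=l\lambda-\alpha$.

* If $0<\alpha<\pi/2$, take $l=1$. Modulo $\pi$, $lk$ tends to $\pi/2$ along (I) and to $0$ along (II). This gives $s(k)=1$ and $s(k)=0$, respectively.
* If $\alpha>\pi/2$, take $l=1+\pi/2$. Modulo $\pi$, $lk$ tends to $0$ along (I) and to $\pi/2$ along (II). This gives $s(k)=0$ and $s(k)=-1$, respectively.

On these edges $\cot\pi t(\pm k)$ has a finite limit along each sequence, because $\alpha\notin\{0,\pi/2\}$.

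**Conclusion.** Along (I) we have $F(\pm k)\to+\infty$, so eventually $D(k)=n_\le+n_0$. Along (II) we have $F(\pm k)\to-\infty$, so eventually $D(k)=-n_\ge$ if $\tau=0$, and $D(k)=2-n_\ge$ if $\tau\ne0$. The difference between the values along (I) and (II) exceeds $n_\ge+n_\le+4$ when $\tau=0$ and $n_0\ge5$, and when $\tau\ne0$ and $n_0\ge7$. In these cases (1) fails for every $\kappa$. ∎

**Remark.** For a concrete counterexample, take seven copies of the first edge above and any $\tau\ne0$. Then $d_R$ takes two values that differ by $12$, each for arbitrarily large $R$, whereas (1) allows a difference of at most $11$. The discrepancy comes from [1, Lemma 6.6], which in our notation asserts that $s_j(R)\in\{0,1\}$ for large $R$ whenever $\alpha_j<\pi/2$. At the endpoint $\alpha_j=0$ the value $2$ can also occur.

## References

[1] V. Adamyan, H. Langer, C. Tretter and M. Winklmeier, *Dirac–Krein systems on star graphs*, Integral Equations Operator Theory **86** (2016), 121–150. Statements and numbering are quoted from arXiv:1608.05865.

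[2] A. A. Lunyov and M. M. Malamud, *On the Riesz basis property of the root vector system for Dirac-type $2\times2$ systems*, Dokl. Math. **90** (2014), 556–561.

[3] A. M. Savchuk and A. A. Shkalikov, *The Dirac operator with complex-valued summable potential*, Math. Notes **96** (2014), 777–810; arXiv:1412.6757.

[4] J. Weidmann, *Spectral Theory of Ordinary Differential Operators*, Lecture Notes in Mathematics 1258, Springer, 1987.

[5] R. Stadler and G. Teschl, *Relative oscillation theory for Dirac operators*, J. Math. Anal. Appl. **371** (2010), 638–648; arXiv:1003.1218.

[6] G. Berkolaiko and P. Kuchment, *Introduction to Quantum Graphs*, Mathematical Surveys and Monographs 186, American Mathematical Society, 2013.

[7] W. H. Wittrick and F. W. Williams, *A general algorithm for computing natural frequencies of elastic structures*, Quart. J. Mech. Appl. Math. **24** (1971), 263–284.
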